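\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\tR}{\tilde R}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\EP}{EP}
\newenvironment{st}[1]{\par\medbreak\noindent{\bf #1.}\ \itshape}{\par\medbreak}
\newenvironment{rk}[1]{\par\medbreak\noindent{\bf #1.}\ }{\par\medbreak}

\begin{document}

\title[$R$-groups for non-connected $p$-adic groups]
{$R$-groups and tempered representations of reductive $p$-adic groups with arbitrary component group}
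\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over a nonarchimedean local field of any characteristic, with no restriction on the finite group $G/G^0$. We first show that the commuting algebra of a representation induced from the discrete series of a cuspidal parabolic subgroup has a basis of standard operators indexed by an $R$-group. Goldberg and Herb proved this for $G/G^0$ abelian and characteristic zero. We then decompose the representation induced from any irreducible tempered representation of any parabolic subgroup. The $R$-groups are shown to determine the whole category of tempered representations of finite length, with its higher extension groups and its induction functors. Finally, we prove the Langlands classification for $G$ and find the radical of the Euler--Poincar\'e pairing.
\end{abstract}

\maketitle

\section{Introduction}

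Two theorems organize the admissible dual of a connected reductive $p$-adic group. The Langlands classification reduces it to the tempered dual \cite{BW,Ko}, and the theory of $R$-groups describes the tempered dual in terms of discrete series \cite{A93,S78,S79}. Both are needed for non-connected groups as well, and recent work on the local Langlands conjectures \cite{Ka} and on Aubert duality \cite{CK} allows non-abelian component groups. In this paper we prove both theorems for every component group, and we show that the $R$-group controls much more than reducibility.

Let $F$ be a nonarchimedean local field of any characteristic. Let $G$ be the group of $F$-points of a smooth affine group with reductive identity component, and let $G^0$ be the group of $F$-points of that component. The finite group $G/G^0$ is arbitrary.

The results fall into three parts. The first concerns cuspidal parabolic subgroups. If $P^0=M^0N$ is a parabolic subgroup of $G^0$ and $A$ is the split component of $M^0$, the cuspidal parabolic subgroup over $P^0$ is $P=MN$, where $M=C_G(A)$. Following a suggestion of Arthur \cite{A89b}, Goldberg constructed $R$-groups when $G/G^0$ has prime order \cite{Go}. Goldberg and Herb \cite{GH} treated abelian $G/G^0$ in characteristic zero, and left the non-abelian case as a problem. Waldspurger's twisted $R$-groups \cite{W18} deal with one component at a time, and Ducloux \cite{Du} has described the tempered dual of non-connected real groups.

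Let $\s$ be a discrete series representation of $M$ and $W_G(\s)$ its stabilizer in $N_G(M)/M$. Let $\s_0$ be a constituent of $\s|_{M^0}$, and let $\Phi_1$ be the set of roots at which the rank one Plancherel measures of $\s_0$ vanish. Write $R_\s$ for the stabilizer of $\Phi_1^+$ in $W_G(\s)$.

\begin{st}{Theorem 1.1}
We have $W_G(\s)=W(\Phi_1)\rtimes R_\s$, and the standard operators $R(w,\s)$, $w\in R_\s$, are a basis of the commuting algebra of $\Ind_P^G(\s)$. Each irreducible tempered representation of $G$ occurs in $\Ind_P^G(\s)$ for a pair $(M,\s)$ which is unique up to conjugacy.
\end{st}

The second part removes the conditions on $P$ and $\s$. We call a subgroup $Q=LU$ of $G$ parabolic whenever $Q\cap G^0$ is parabolic in $G^0$. This includes the normalizers $N_G(P^0)$, for which the analogue of Theorem 1.1 is false \cite[Example 6.10]{GH}. To the pair $(M^0,\s_0)$ we attach a finite group $R$ acting on $\fa=X_*(A)\otimes\R$, and a central extension $\tR$ of $R$. Each representation $\rho$ of $\tR$ with the appropriate central character gives a tempered representation $\pi_\rho$ of $G$. A superscript $L$ will indicate the same objects for $L$. Every irreducible tempered representation of $L$ has the form $\pi^L_\rho$ for some $(M^0,\s_0)$ and $\rho$.

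\begin{st}{Theorem 1.2}
Let $Q=LU$ be any parabolic subgroup of $G$ with $M^0\subset L$ and $P^0\subset Q$. Then $\tR^L$ is a subgroup of $\tR$, and
$$\Ind_Q^G(\pi^L_\rho)\simeq\pi_{\rho'},\qquad \rho'=\Ind_{\tR^L}^{\tR}(\rho).$$
In particular, the commuting algebra of $\Ind_Q^G(\pi^L_\rho)$ is the finite Hecke algebra $\End_{\tR}(\rho')$.
\end{st}

This is the semisimple, degree zero case of the next statement. Let $\hat S(\fa_\C)$ be the completed symmetric algebra of $\fa_\C$.

\begin{st}{Theorem 1.3}
The category of finite length representations of $G$ whose irreducible subquotients occur in $\Ind_{P^0}^G(\s_0)$ is equivalent to the category of finite dimensional $\hat S(\fa_\C)$-modules with a compatible action of $\tR$. The equivalence is compatible with induction from every parabolic subgroup. In the category of all smooth representations of $G$,
$$\Ext^n_G(\pi_\rho,\pi_{\rho'})\simeq\Hom_{\tR}(\Lambda^n\fa_\C\otimes\rho,\ \rho'),\qquad n\ge0.$$
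\end{st}

For connected groups, Theorem 1.2 is essentially in \cite[\S2]{A93}. In that case the equivalence and the formula of Theorem 1.3 are due to Opdam and Solleveld \cite{OS}, who use the Schwartz algebra and a theorem of Meyer \cite{Me}. Theorem 1.3 is modelled on their result, of which we use only the case of a discrete series representation. To our knowledge Theorems 1.2 and 1.3 are new in this generality even for abelian $G/G^0$.

The third part concerns representations which are not tempered. The Langlands classification was also left open in \cite{GH}. Ban and Jantzen proved it for quasi-split groups with $G/G^0$ abelian \cite{BJ1,BJ2}. See \cite{CHL} for a recent treatment of component groups of prime order, and \cite{So} for the analogue for extended affine Hecke algebras.

\begin{st}{Theorem 1.4}
The Langlands classification, with multiplicity one, holds for $G$. If the split component of $G$ is trivial, then the Euler--Poincar\'e pairing on the Grothendieck group of $G$ is positive semidefinite. Its radical is spanned by the representations induced from those proper parabolic subgroups whose Levi component is the centralizer of a split torus.
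\end{st}

For connected groups, the elliptic theory goes back to \cite{A93,Re,SS}. Chan \cite{Ch} has studied a twisted version for graded Hecke algebras.

The proofs in \cite{GH} use the fact that two irreducible representations of $G$ with a common constituent on $G^0$ differ by a character of $G/G^0$. This already fails for $G^0\times S_3$. We instead induce the universal formal unramified twist of $\s_0$, a completed form of Bernstein's projective generators \cite{Be}. On this module an intertwining operator is determined, up to a unit, by its action on the parameter and on the components of $G$. So we never need normalizing factors which are compatible with $G/G^0$ or with a Levi subgroup. The invariants of $W(\Phi_1)$ in the same module give the resolutions needed for Theorem 1.3.

Some questions are not addressed here. We do not compare $\tR$ with the groups on the dual side proposed in \cite{A89b,Ka}, and we do not compute extensions between non-tempered representations.

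Section 2 contains the definitions and the results we quote for connected groups. The intertwining operators are constructed in \S3. Theorem 1.2 is proved in \S4, Theorem 1.1 in \S5, Theorem 1.3 in \S6 and Theorem 1.4 in \S7. In \S8 we give examples, which show that every finite group and every cocycle occur in Theorem 1.1, and which explain the counterexample in \cite{GH}.

\section{Basic Definitions}

It is convenient to enlarge the class of groups slightly. A {\bf reductive $F$-group} will be a topological group $G$ with an open normal subgroup $G^0$ of finite index, subject to two conditions. First, $G^0$ is the group of $F$-points of a connected reductive group. Second, each element of $G$ acts on $G^0$ through an $F$-automorphism of that algebraic group. Representations are smooth and complex, and $\Ext$ is taken in the category of all smooth representations.

A subgroup $Q$ of $G$ is {\bf parabolic} if $Q^0=Q\cap G^0$ is a parabolic subgroup of $G^0$. Write $Q^0=L^0U$ and put $L=N_Q(L^0)$. The Levi components of $Q^0$ are permuted simply transitively by $U$. Hence $Q=L\ltimes U$ and $L\cap G^0=L^0$, and $L$ is again a reductive $F$-group. We call $Q$ and $L$ {\bf cuspidal} if $L$ is the centralizer in $G$ of the split component of $L^0$.

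For an $F$-rational cocharacter $\lambda$ of $G^0$, let $L_\lambda=C_G(\lambda)$, and let $U_\lambda$ be the unipotent subgroup on whose Lie algebra $\lambda$ has positive weights. The groups $Q_\lambda=L_\lambda U_\lambda$ are the parabolic subgroups in the narrower sense of \cite[\S2]{GH}.

For a representation $\tau$ of $L$, the group $G$ acts by left translation on the space $\Ind_Q^G(\tau)$ of smooth functions satisfying
$$f(xlu)=\delta_Q^{-1/2}(l)\tau(l)^{-1}f(x).$$
We write $r_Q$ for the normalized Jacquet functor, and $x\tau$ for the conjugate of $\tau$ by $x$. A representation of $G$ of finite length is {\bf tempered} if the irreducible subquotients of its restriction to $G^0$ are tempered. An irreducible representation of a cuspidal Levi subgroup $M$ is {\bf discrete series} if the constituents of its restriction to $M^0$ are. These definitions agree with those of \cite[Lemmas 2.20 and 2.21]{GH}.

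If $X$ is a representation of $G^0$, then $\Ind_{G^0}^G(X)=\bigoplus_{\gamma\in G/G^0}X_\gamma$, where $X_\gamma$ consists of the functions supported on $\gamma$. As a representation of $G^0$, the space $X_\gamma$ is the conjugate of $X$ by $\gamma$. We say that a $G$-endomorphism has {\bf degree} $\gamma$ if it maps $X_1$ into $X_{\gamma^{-1}}$. It then maps $X_\beta$ into $X_{\beta\gamma^{-1}}$ for all $\beta$, so degrees multiply under composition.

\begin{st}{Lemma 2.1}
{\rm(i)} A representation of $G$ has finite length, or is semisimple, if and only if its restriction to $G^0$ has the same property. If $\pi$ is irreducible and $\pi_0$ is a constituent of $\pi|_{G^0}$, then $\pi|_{G^0}$ is a sum of conjugates of $\pi_0$, and $\pi$ is a summand of $\Ind_{G^0}^G(\pi_0)$.

{\rm(ii)} The functor $\Ind_{G^0}^G$ is left and right adjoint to restriction. Every representation $\pi$ of $G$ is a summand of $\Ind_{G^0}^G(\pi|_{G^0})$.

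{\rm(iii)} $\End_G(\Ind_{G^0}^G X)$ is the direct sum of its homogeneous parts. The part of degree $\gamma$ is $\Hom_{G^0}(X,X_{\gamma^{-1}})$.

{\rm(iv)} A homomorphism from $G^0$ to a real vector space which is invariant under conjugation by $G$ has a unique extension to a homomorphism on $G$.
\end{st}

\begin{proof}
Parts (i) and (ii) are the theorems of Clifford and Maschke, and (iii) follows from (ii). In (iv), compose the homomorphism with the transfer and divide by $|G/G^0|$. Two extensions differ by a homomorphism from a finite group to a real vector space, so they are equal.
\end{proof}

Fix a parabolic subgroup $P^0=M^0N$ of $G^0$ and an irreducible discrete series representation $(\s_0,V)$ of $M^0$. Let $A$ be the split component of $M^0$, and put $\fa=X_*(A)\otimes\R$ and $d=\dim\fa$. Let $H:M^0\to\fa$ be the Harish-Chandra homomorphism, and put $\chi_\nu=e^{\langle\nu,H\rangle}$ for $\nu\in\fa_\C^*$. Define
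$$N_G(\s_0)=\{n\in N_G(M^0):n\s_0\simeq\s_0\},\qquad W=N_G(\s_0)/M^0 .$$
The finite group $W$ acts on $\fa$, not always faithfully. Write $\bar w$ for the image of $w\in W$ in $G/G^0$, and $W^0$ for the kernel of $w\mapsto\bar w$. For each $n\in N_G(\s_0)$, choose an automorphism $a_n$ of $V$ with $a_n\s_0(m)=\s_0(nmn^{-1})a_n$ for all $m\in M^0$. Put $I^0=\Ind_{P^0}^{G^0}(\s_0)$.

We use the following results on connected groups. They hold in every characteristic; see \cite[\S1]{ABPS} for a summary of (C3) and (C4) in that generality.

\medskip\noindent{\bf(C1)} \cite[Proposition III.4.1]{W03}. The representation $I^0$ is tempered, semisimple and of finite length. Every irreducible tempered representation of $G^0$ occurs in such a representation. Two of them are equivalent if their pairs $(M^0,\s_0)$ are $G^0$-conjugate, and are disjoint otherwise.

\medskip\noindent{\bf(C2)} \cite[\S\S III.3, III.4]{W03}. If $\pi$ is tempered, every irreducible subquotient of $r_{P^0}(\pi)$ with unitary $A$-character is tempered. If $\pi$ is induced from a discrete series representation $\s_0'$ of a Levi subgroup $M'$, the multiplicity of $\s_0$ in $r_{P^0}(\pi)$ is the number of cosets $M^0y\subset G^0$ such that $y$ carries $(M',\s_0')$ to $(M^0,\s_0)$.

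\medskip\noindent{\bf(C3)} \cite[Theorem 2.1]{A89a}, \cite[\S\S IV, V]{W03}. Let $P'=M^0N'$ be another parabolic subgroup of $G^0$. The integral $\int_{\bar N\cap N'}f(x\bar n)\,d\bar n$ converges for $\nu$ in an open set. It extends to a meromorphic family of intertwining operators from $\Ind_{P^0}^{G^0}(\s_0\otimes\chi_\nu)$ to $\Ind_{P'}^{G^0}(\s_0\otimes\chi_\nu)$. After multiplication by a meromorphic scalar it becomes a family $R(P':P^0:\nu)$ which is holomorphic and invertible at $\nu=0$. Moreover, $\Ind_{P^0}^{G^0}(\s_0\otimes\chi_\nu)$ is irreducible for generic $\nu$.

\medskip\noindent{\bf(C4)} \cite{S78}, \cite[Theorem 5.5.3.2]{S79}, \cite[\S2]{A93}. Let $\Phi_1$ be the set of reduced roots $\alpha$ of $A$ with $\mu_\alpha(\s_0)=0$, where $\mu_\alpha$ is the rank one Plancherel measure. The reflections in these roots lie in $W^0$. They generate a reflection group $W_1=W(\Phi_1)$, which permutes the positive systems of $\Phi_1$ simply transitively. Let $\Phi_1^+$ be the positive system given by $P^0$, and $R^0$ its stabilizer in $W^0$. For $w=nM^0\in W^0$ consider the operator on $I^0$ which sends $f$ to
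$$x\mapsto a_n\big(R(n^{-1}P^0n:P^0:0)f\big)(xn).$$
It is scalar if $w\in W_1$. The operators with $w\in R^0$ are a basis of $\End_{G^0}(I^0)$.

\medskip\noindent{\bf(C5)} \cite{Be}, \cite[VI.9.6]{Ren}. The functor $\Ind_{P^0}^{G^0}$ is left adjoint to $r_{\bar P^0}$, where $\bar P^0$ is opposite to $P^0$. The category of smooth representations of $G^0$ is locally noetherian and has finite homological dimension.

\medskip\noindent{\bf(C6)} \cite{Me}, \cite[Theorems 2 and 3]{OS}. Let $\xi$ be an irreducible tempered representation of $M^0$. Then $\dim\Ext^n_{M^0}(\s_0,\xi)$ is $\binom dn$ if $\xi\simeq\s_0$, and is $0$ otherwise.

\medskip
The zeros of the functions $\mu_\alpha$ are preserved by transport of structure, so $W$ preserves $\Phi_1$. Therefore
$$W=W_1\rtimes R,\qquad R=\{w\in W:w\Phi_1^+=\Phi_1^+\}.$$
Note that $R\cap W^0=R^0$, and that $R$ and $W$ have the same image in $G/G^0$.

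\section{Intertwining Operators}

In this section we construct the intertwining operators in a formal family. Let $\cO=\hat S(\fa_\C)$ be the ring of formal power series in $\nu\in\fa_\C^*$, and let $\fm$ be its maximal ideal. Let $M^0$ act on $V\otimes\cO$ by $\s_0(m)\otimes e^{H(m)}$, and call this smooth representation $\s_0\otimes\cO$. Put
$$\cI^0=\Ind_{P^0}^{G^0}(\s_0\otimes\cO),\qquad \cI=\Ind_{P^0}^{G}(\s_0\otimes\cO),\qquad I=\Ind_{P^0}^G(\s_0).$$
Thus $\cI=\Ind_{G^0}^G(\cI^0)$ and $I=\Ind_{G^0}^G(I^0)$.

\begin{st}{Lemma 3.1}
{\rm(i)} For each compact open subgroup $K$ of $G^0$, the $\cO$-module $\cI^K$ is free of finite rank, and $\cI^K/\fm\cI^K=I^K$. The same holds for $\cI^0$.

{\rm(ii)} Every $\cO$-linear $G^0$-endomorphism of $\cI^0$ is multiplication by an element of $\cO$.
\end{st}

\begin{proof}
Evaluation at representatives $x$ of the finite set $K\backslash G/P^0$ identifies $\cI^K$ with $\bigoplus_x V^{K_x}\otimes\cO$. Here $K_x$ is the image of $x^{-1}Kx\cap P^0$ in $M^0$, and $H$ vanishes on this compact group. This gives (i).

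In the same coordinates, the Hecke algebra of $(G^0,K)$ acts on the $K$-fixed vectors of $\Ind_{P^0}^{G^0}(\s_0\otimes\chi_\nu)$ by $k\times k$ matrices which are entire in $\nu$. Their Taylor series give its action on $(\cI^0)^K$. By (C3) and Burnside's theorem, some $k^2$ of these matrices are linearly independent at some $\nu$. The corresponding determinant is a nonzero entire function, so it has a nonzero Taylor series. Hence the Hecke algebra spans the full matrix algebra over the fraction field of $\cO$. An $\cO$-linear endomorphism commuting with it is therefore scalar on $(\cI^0)^K$. Letting $K$ shrink proves (ii).
\end{proof}

For $w\in W$, let $\cT_w$ be the set of $G$-automorphisms $T$ of $\cI$ which have degree $\bar w$ and satisfy
$$T(\phi f)=w(\phi)\,T(f),\qquad \phi\in\cO,\ f\in\cI.$$
Clearly $\cT_w\cT_{w'}\subset\cT_{ww'}$. Each $T\in\cT_w$ induces an automorphism of $I=\cI/\fm\cI$, which we call its specialization.

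\begin{st}{Lemma 3.2}
The set $\cT_w$ is nonempty, and $\cO^\times$ acts on it simply transitively.
\end{st}

\begin{proof}
Let $w=nM^0$ and $P'=n^{-1}P^0n$. Take the Taylor series of $R(P':P^0:\nu)$ at $0$ on the $K$-fixed vectors for every $K$, and induce from $G^0$ to $G$. This gives an $\cO$-linear $G$-isomorphism
$$\cR(P':P^0):\cI\to\Ind_{P'}^G(\s_0\otimes\cO)$$
which preserves the decomposition by cosets of $G^0$. Since $H(nmn^{-1})=wH(m)$, the automorphism $a_n\otimes w$ of $V\otimes\cO$ carries the action of $m$ to the action of $nmn^{-1}$. Also $\delta_{P'}(n^{-1}mn)=\delta_{P^0}(m)$. It follows that
$$(Tf)(x)=(a_n\otimes w)\big(\cR(P':P^0)f\big)(xn)\eqno(3.1)$$
defines an element of $\cT_w$.

If $T,T'\in\cT_w$, then $T'T^{-1}$ is $\cO$-linear and has degree $1$. By Lemma 2.1(iii) it is induced from an $\cO$-linear automorphism of $\cI^0$. By Lemma 3.1 it lies in $\cO^\times$.
\end{proof}

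\begin{st}{Proposition 3.3}
There are $T_w\in\cT_w$, with specializations $t_w$, and a cocycle $\eta:W\times W\to\C^\times$ such that
$$T_wT_{w'}=\eta(w,w')T_{ww'}\quad(w,w'\in W),\qquad t_u=1\quad(u\in W_1).$$
For any such choice, $u\mapsto T_u$ is an action of $W_1$ on $\cI$, and $T_wT_uT_w^{-1}=T_{wuw^{-1}}$ for $w\in W$ and $u\in W_1$.
\end{st}

\begin{proof}
By Lemma 3.2, any choice of the $T_w$ gives a cocycle with values in $\cO^\times=\C^\times\times(1+\fm)$. The logarithm identifies the $W$-module $1+\fm$ with the complex vector space $\fm$. Hence $H^2(W,1+\fm)=0$, and we can multiply the $T_w$ by units so that the cocycle takes values in $\C^\times$.

If $w\in W^0$, then (3.1) shows that $t_w$ is induced from a nonzero multiple of the operator in (C4). So $t_u$ is a nonzero scalar for $u\in W_1$, and we may rescale $T_u$ by a constant to get $t_u=1$. The identities $T_uT_{u'}=T_{uu'}$ and $T_wT_uT_w^{-1}=T_{wuw^{-1}}$ now hold up to constants. Specializing shows that the constants are $1$.
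\end{proof}

\section{$R$-groups for $\Ind_{P^0}^G(\s_0)$}

In this section we decompose $I$, and then every representation induced from an irreducible tempered representation. Fix operators as in Proposition 3.3, and put $C=\End_G(I)$.

\begin{st}{Lemma 4.1}
The representation $I$ is tempered, semisimple and of finite length. Every irreducible tempered representation of $G$ occurs in such a representation. Two of them are equivalent if their pairs $(M^0,\s_0)$ are $G$-conjugate, and are disjoint otherwise.
\end{st}

\begin{proof}
The restriction of $I$ to $G^0$ is the sum over $x\in G/G^0$ of the representations $xI^0$, and $xI^0$ is induced from $(xM^0x^{-1},x\s_0)$. Also $\Ind_{G^0}^G(xI^0)\simeq I$. Now apply (C1) and Lemma 2.1.
\end{proof}

\begin{st}{Theorem 4.2}
The operators $t_r$, $r\in R$, are a basis of $C$.
\end{st}

\begin{proof}
Let $C_\gamma$ be the part of $C$ of degree $\gamma$. By Lemma 2.1(iii) and (C4), the $t_r$ with $r\in R^0$ are a basis of $C_1$. Suppose that $C_\gamma\ne0$. Then $I^0$ and its conjugate by $\gamma^{-1}$ are not disjoint, so by (C1) the coset $\gamma$ meets $N_G(\s_0)$. Hence $\gamma=\bar r$ for some $r\in R$. Since $t_r$ is invertible of degree $\gamma$, we have $C_\gamma=t_rC_1$. Thus $C_\gamma$ has a basis indexed by $rR^0$, which is the fibre of $R$ over $\gamma$. Summing over $\gamma$ proves the theorem.
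\end{proof}

Let
$$\tR=\{c\,t_r:c\in\C^\times,\ r\in R\}\subset\Aut_G(I).$$
This is a central extension of $R$ by $\C^\times$. By a {\bf representation of $\tR$} we always mean a finite dimensional one on which each $c\in\C^\times$ acts by $c^{-1}$. (One can replace $\tR$ by a finite subgroup mapping onto $R$, as in \cite[\S2]{A93}.) For such a representation $\rho$, the diagonal action of $\tR$ on $\rho\otimes I$ factors through $R$. We put
$$\pi_\rho=(\rho\otimes I)^R.$$

By Theorem 4.2, a representation of $\tR$ is the same as a finite dimensional right $C$-module, and $\pi_\rho\simeq\rho\otimes_CI$. Since $I$ is semisimple, $\rho\mapsto\pi_\rho$ is an equivalence onto the category of finite sums of constituents of $I$. Its inverse is $\pi\mapsto\Hom_G(I,\pi)$. In particular
$$I\simeq\bigoplus_{\rho\ \mathrm{irreducible}}\rho^\vee\otimes\pi_\rho .$$

\begin{rk}{Remark 4.3}
The group $\tR$ consists of the specializations of all elements of all the $\cT_w$. So it is an extension of $W/W_1$ which does not depend on the choice of the $T_w$. The isomorphism $\cR(P':P^0)$ carries the sets $\cT_w$ for $P^0$ to those for $P'$. Hence $\tR$ and the classes $\pi_\rho$ do not depend on $P^0$ either.
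\end{rk}

Now let $Q=LU$ be any parabolic subgroup of $G$ with $M^0\subset L$ and $P^0\subset Q$. A superscript $L$ denotes the object defined using $L$, $P^0\cap L$ and $\s_0$. The ring $\cO$ is the same for $L$ as for $G$. Induction in stages gives $\cI=\Ind_Q^G(\cI^L)$ and $I=\Ind_Q^G(I^L)$. Explicitly, $f\in\cI$ corresponds to the function $\varphi$ with $\varphi(x)(l)=\delta_Q^{1/2}(l)f(xl)$.

\begin{st}{Lemma 4.4}
We have $W_1^L\subset W_1$ and $R^L=R\cap W^L$. For $w\in W^L$, the functor $\Ind_Q^G$ maps $\cT^L_w$ bijectively onto $\cT_w$.
\end{st}

\begin{proof}
For a root $\alpha$ of $A$ in $L^0$, the function $\mu_\alpha$ is the same for $L^0$ and $G^0$. So $\Phi_1^L\subset\Phi_1$, and $\Phi_1^+$ is the disjoint union of $(\Phi_1^L)^+$ and the set of roots of $\Phi_1$ which occur in $U$. The group $W^L$ preserves the second set because $L$ normalizes $U$. This proves the first statement.

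Let $T\in\cT^L_w$, where $w=nM^0$. Then $\Ind_Q^G(T)$ is a $w$-semilinear $G$-automorphism of $\cI$, which sends $f$ to the function $x\mapsto(T\varphi(x))(1)$. Suppose that $f$ is supported on $G^0$. The value $(T\varphi(x))(1)$ depends only on the restriction of $\varphi(x)$ to $nL^0$, and that restriction is zero unless $xn\in G^0$. Hence $\Ind_Q^G(T)$ has degree $\bar w$, and so lies in $\cT_w$. The resulting map $\cT^L_w\to\cT_w$ commutes with $\cO^\times$, so it is bijective by Lemma 3.2.
\end{proof}

We choose $T^L_w$ so that $\Ind_Q^G(T^L_w)=T_w$. Since induction is faithful, these operators satisfy Proposition 3.3 for $L$. In this way $\tR^L$ is identified with the inverse image of $R^L$ in $\tR$.

\begin{st}{Theorem 4.5}
Let $\rho$ be a representation of $\tR^L$, and let $\rho'=\Ind_{\tR^L}^{\tR}(\rho)$. Then $\Ind_Q^G(\pi^L_\rho)\simeq\pi_{\rho'}$. Its commuting algebra is $\End_{\tR}(\rho')$, which has dimension
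$$\sum_{r\in R^L\backslash R/R^L}\dim\Hom_{\tR^L\cap\, t_r\tR^Lt_r^{-1}}(\rho,\ t_r\rho).$$
\end{st}

\begin{proof}
Since $\Ind_Q^G$ is additive and carries $t_r^L$ to $t_r$, we have
$$\Ind_Q^G\big((\rho\otimes I^L)^{R^L}\big)=(\rho\otimes I)^{R^L}\simeq(\rho'\otimes I)^R .$$
The last step is Frobenius reciprocity for the finite groups $R^L\subset R$. The rest follows from the equivalence $\rho'\mapsto\pi_{\rho'}$ and Mackey's formula.
\end{proof}

This proves Theorem 1.2. It applies to every irreducible tempered representation $\tau$ of $L$. Indeed, Lemma 4.1 for $L$ gives a parabolic subgroup of $L^0$ and a representation $\s_0$ such that $\tau\simeq\pi^L_\rho$, and we take $P^0$ to be the product of that subgroup with $U$. By Remark 4.3, the theorem also computes the intertwining operators between representations induced from two different parabolic subgroups.

\section{$R$-groups for $\Ind_P^G(\s)$}

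We now specialize to the cuspidal parabolic subgroup $P=MN$, where $M=C_G(A)$. Our aim is to express $\End_G(\Ind_P^G\s)$ in terms of the standard operators attached to $\s$ itself. The method is Clifford theory for the algebra $C$.

The group $W^M$ is the kernel of the action of $W$ on $\fa$. It is therefore normal in $W$, and $W^M=R^M\subset R$. Put $\Sigma=\Ind_{M^0}^M(\s_0)$, so that $I=\Ind_P^G(\Sigma)$. The discrete series representations of $M$ which contain $\s_0$ are the irreducible summands of $\Sigma$. By Theorem 4.2 for $M$ and Lemma 4.4, induction identifies $\End_M(\Sigma)$ with the subalgebra $C^M$ of $C$ spanned by the $t_w$, $w\in W^M$. Thus
$$C=\bigoplus_{r\in R/W^M}t_rC^M,\qquad t_rC^M=C^Mt_r.\eqno(5.1)$$

By Lemma 2.1(iv), the characters $\chi_\nu$ extend to $M$. The formula
$$\varphi(x)(m)=\delta_P^{1/2}(m)\chi_\nu(m)f(xm)$$
identifies $\Ind_{P^0}^G(\s_0\otimes\chi_\nu)$ with $\Ind_P^G(\Sigma\otimes\chi_\nu)$. Let $P'=MN'$ be another parabolic subgroup with Levi component $M$. The modulus of $m\in M$ acting on $\bar N\cap N'$ is $\delta_{P'}^{1/2}(m)\delta_P^{-1/2}(m)$, since both are positive characters of $M$ and they agree on $M^0$. A change of variables then shows, as in \cite[Lemma 5.5]{GH}, that the integral of (C3) applied to $f$ corresponds to $\int_{\bar N\cap N'}\varphi(x\bar n)\,d\bar n$.

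This last integral commutes with $\End_M(\Sigma)$, acting on the values of $\varphi$. By meromorphic continuation, so does the normalized operator at $\nu=0$, which we denote by
$$R(P':P):\Ind_P^G(\Sigma)\to\Ind_{P'}^G(\Sigma).$$
It therefore restricts to an equivalence $\Ind_P^G(\s)\to\Ind_{P'}^G(\s)$ for each summand $\s$ of $\Sigma$.

Let $\s$ and $\s'$ be irreducible summands of $\Sigma$, and let $e,e'\in\End_M(\Sigma)$ be idempotents with these images. For $n\in N_G(M)$, let $B_n(\s,\s')$ be the space of linear maps $b$ with $b\s(m)=\s'(nmn^{-1})b$ for all $m\in M$. It has dimension $1$ if $n\s\simeq\s'$, and is zero otherwise. For $b\in B_n(\s,\s')$, define $R_b:\Ind_P^G(\s)\to\Ind_P^G(\s')$ by
$$(R_b\varphi)(x)=b\big(R(n^{-1}Pn:P)\varphi\big)(xn).$$

Let $W_G(\s)=\{n\in N_G(M):n\s\simeq\s\}/M$. For $w=nM\in W_G(\s)$, we put $R(w,\s)=R_b$ for a nonzero $b\in B_n(\s,\s)$. This operator is invertible. Up to a nonzero scalar it depends only on $w$, and it is the operator $R(w,\s)$ of \cite[\S5]{GH}.

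\begin{st}{Lemma 5.1}
Let $w=nM^0\in W$. Then $b\mapsto R_b$ is a linear bijection from $B_n(\s,\s')$ onto $e't_wC^Me$.
\end{st}

\begin{proof}
Define $B_n(\Sigma,\Sigma)$ and the operators $R_b$ for $\Sigma$ by the same formulas. The map $b\mapsto R_b$ is injective, because $R(n^{-1}Pn:P)$ is invertible. It commutes with left and right multiplication by $\End_M(\Sigma)$.

For $\psi\in\Sigma$ put $(b_n\psi)(m)=a_n\psi(n^{-1}mn)$. Then $b_n$ is an invertible element of $B_n(\Sigma,\Sigma)$, so $B_n(\Sigma,\Sigma)=b_n\End_M(\Sigma)$. Specializing (3.1) shows that $t_w$ is a nonzero multiple of $R_{b_n}$. Hence $b\mapsto R_b$ maps $B_n(\Sigma,\Sigma)$ onto $t_wC^M$. Now multiply by $e'$ on the left and by $e$ on the right.
\end{proof}

Since $M$ acts trivially on $\fa$, the set $\Phi_1$ is the same for every constituent $\s_0$ of $\s|_{M^0}$. Let $R_\s=\{w\in W_G(\s):w\Phi_1^+=\Phi_1^+\}$.

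\begin{st}{Theorem 5.2}
{\rm(i)} $W_G(\s)=W_1\rtimes R_\s$, and $R(w,\s)$ is scalar if and only if $w\in W_1$.

{\rm(ii)} The operators $R(w,\s)$, $w\in R_\s$, are a basis of $\End_G(\Ind_P^G\s)$. They multiply according to a $2$-cocycle of $R_\s$.

{\rm(iii)} Every irreducible tempered representation of $G$ occurs in some $\Ind_P^G(\s)$. Two such induced representations are equivalent if their pairs $(M,\s)$ are conjugate, and are disjoint otherwise.
\end{st}

\begin{proof}
Let $W'$ be the stabilizer of the class of $\s$ in $W$, and let $p:W'\to W_G(\s)$ be the natural map. Its kernel is $W^M$. If $n\s\simeq\s$, then $n\s_0$ is a constituent of $\s|_{M^0}$. So $n\s_0\simeq m\s_0$ for some $m\in M$, and $m^{-1}n\in N_G(\s_0)$. Hence $p$ is surjective.

Put $D_w=et_wC^Me$ for $w\in W$. By Lemma 5.1, $D_w$ is the line spanned by $R(p(w),\s)$ if $w\in W'$, and $D_w=0$ otherwise. For $u\in W_1$ we have $t_u=1$, so $D_u=\C e$ and $D_{uw}=D_w$. In particular $W_1\subset W'$, and so $W'=W_1\rtimes(R\cap W')$. Dividing by $W^M\subset R$ gives
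$$W_G(\s)=W_1\rtimes R_\s,\qquad R_\s=(R\cap W')/W^M.$$
By (5.1),
$$\End_G(\Ind_P^G\s)=eCe=\bigoplus_{r\in(R\cap W')/W^M}D_r,$$
and $D_wD_{w'}\subset D_{ww'}$. This proves (ii). It also shows that $D_{ur}=\C e$ only when $r\in W^M$, which completes the proof of (i).

The first statement of (iii) follows from Lemma 4.1 and $I=\Ind_P^G(\Sigma)$. Conjugate pairs give equivalent representations, because of the operators $R(P':P)$. Conversely, suppose that two induced representations have a common constituent. By Lemma 4.1 we may conjugate so that the Levi components agree and both inducing representations contain $\s_0$. Using $R(P':P)$ we may assume that the parabolic subgroups agree as well. If the inducing representations are $\s$ and $\s'$, then $e'Ce\neq0$. By (5.1) and Lemma 5.1, $n\s\simeq\s'$ for some $n$.
\end{proof}

This proves Theorem 1.1. As in \S4, the constituents of $\Ind_P^G(\s)$ are parameterized by the irreducible modules of the twisted group algebra of $R_\s$, and the multiplicity of a constituent is the dimension of its module.

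\section{Extensions of Tempered Representations}

We return to the notation of \S3. Let $\cO_1=\cO^{W_1}$, with maximal ideal $\fm_1$, and let
$$\cJ=\{f\in\cI:T_uf=f\text{ for all }u\in W_1\}.$$
By Proposition 3.3, $\cJ$ is stable under $G$, under $\cO_1$, and under the $T_r$ with $r\in R$. We let $\tR$ act on $\cJ$ by letting $c\,t_r$ act as $c\,T_r$. We will show that $\cJ$ plays the role of a projective cover of $I$ among tempered representations. The first lemma is classical; compare \cite{Sp}.

\begin{st}{Lemma 6.1}
The ring $\cO$ is free of rank $|W_1|$ over $\cO_1$. There is an $R$-stable subspace $E\subset\fm_1$ such that $\cO_1=\hat S(E)$, and $E\simeq\fa_\C$ as representations of $R$.
\end{st}

\begin{proof}
By Chevalley's theorem, $S(\fa_\C)^{W_1}$ is a polynomial ring on $d$ homogeneous generators, and $S(\fa_\C)$ is free of rank $|W_1|$ over it. Let $S_+$ be its augmentation ideal, and let $E$ be a graded $R$-stable complement to $S_+^2$ in $S_+$. Completing gives everything but the last assertion.

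The group $R$ preserves the positive chamber of $W_1$ in $\fa^*$, so it fixes a point $\nu_0$ of that open convex set. The Jacobian of the basic invariants vanishes only on the reflecting hyperplanes. Hence $\phi\mapsto d\phi(\nu_0)$ is an isomorphism $E\to\fa_\C$. It is $R$-equivariant because $\nu_0$ is fixed.
\end{proof}

\begin{st}{Lemma 6.2}
The $\cO_1$-module $\cJ$ is flat, $\cJ/\fm_1\cJ=I$, and multiplication $\cO\otimes_{\cO_1}\cJ\to\cI$ is bijective. In particular, as a representation of $G$, $\cI$ is a direct sum of $|W_1|$ copies of $\cJ$.
\end{st}

\begin{proof}
Fix a compact open subgroup $K$. Lift a basis of $I^K$ to $\cI^K$, and average the lifts over $W_1$. Since $t_u=1$ for $u\in W_1$, the averages $f_i$ lift the same basis. By Lemma 3.1 and Nakayama's lemma, they are an $\cO$-basis of $\cI^K$. A vector $\sum\phi_if_i$ is fixed by $W_1$ exactly when every $\phi_i$ lies in $\cO_1$. So the $f_i$ are also an $\cO_1$-basis of $\cJ^K$. This proves the first sentence for $K$-fixed vectors, and we pass to the union over $K$. The second sentence follows from Lemma 6.1.
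\end{proof}

\begin{st}{Lemma 6.3}
Let $\pi$ be a tempered representation of $G$ of finite length. Then $\Ext^n_G(\cI,\pi)=0$ for $n>0$, and $\dim\Hom_G(\cI,\pi)$ is the multiplicity of $\s_0$ in $r_{\bar P^0}(\pi|_{G^0})$.
\end{st}

\begin{proof}
Put $X_0=\s_0\otimes\cO$. The functors in Lemma 2.1(ii) and (C5) are exact, so
$$\Ext^n_G(\cI,\pi)\simeq\Ext^n_{M^0}\big(X_0,\ r_{\bar P^0}(\pi|_{G^0})\big).$$
The Jacquet module has finite length. Let $\xi$ be one of its irreducible subquotients. It is enough to show that $\Ext^n_{M^0}(X_0,\xi)$ has dimension $1$ when $n=0$ and $\xi\simeq\s_0$, and is zero in all other cases. We use the fact that a central element of $\C[M^0]$ induces the same map on $\Ext$ through either argument.

Let $\omega$ and $\omega'$ be the $A$-characters of $\s_0$ and $\xi$. An element $a\in A$ acts on $X_0$ by $\omega(a)e^{H(a)}$. If $\omega(a)\neq\omega'(a)$, then $a-\omega'(a)$ is invertible on $X_0$ and zero on $\xi$, so all the $\Ext$ groups vanish.

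Suppose that $\omega=\omega'$. Then $\xi$ is tempered by (C2). Choose $x_1,\dots,x_d\in A$ such that the $H(x_j)$ are a basis of $\fa$. The central element $z_j=\omega(x_j)^{-1}x_j-1$ kills $\xi$, and acts on $X_0$ by $e^{H(x_j)}-1$. These $d$ power series form a regular sequence generating $\fm$. Thus, with $X_j=X_0/(z_1,\dots,z_j)X_0$, we have $X_d=\s_0$ and exact sequences
$$0\to X_{j-1}\xrightarrow{z_j}X_{j-1}\to X_j\to0.$$
Since $z_j$ acts by zero on $\Ext(X_{j-1},\xi)$, the long exact sequence breaks up into
$$0\to\Ext^{n-1}(X_{j-1},\xi)\to\Ext^n(X_j,\xi)\to\Ext^n(X_{j-1},\xi)\to0.$$
By (C6) and descending induction on $j$, all these spaces are finite dimensional. Moreover
$$\sum_n\dim\Ext^n(\s_0,\xi)\,q^n=(1+q)^d\sum_n\dim\Ext^n(X_0,\xi)\,q^n .$$
By (C6), the left side is $(1+q)^d$ if $\xi\simeq\s_0$, and is $0$ otherwise. This proves the claim.
\end{proof}

\begin{st}{Proposition 6.4}
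Let $\pi$ be an irreducible tempered representation of $G$. Then $\Ext^n_G(\cJ,\pi)=0$ for $n>0$, and the surjection $\cJ\to I$ induces a bijection $\Hom_G(I,\pi)\to\Hom_G(\cJ,\pi)$.
\end{st}

\begin{proof}
The vanishing follows from Lemmas 6.2 and 6.3. By Lemma 4.1, $\pi$ is a summand of a representation $I'$ induced from a discrete series pair $(M',\s_0')$ of $G^0$. It suffices to prove bijectivity with $I'$ in place of $\pi$. The map is injective, so we compare dimensions.

Apply (C2) to each summand of $I'|_{G^0}$, as in the proof of Lemma 4.1. With Lemma 6.3, this shows that $\dim\Hom_G(\cI,I')$ is the number of cosets $M^0y\subset G$ such that $y$ carries $(M',\s_0')$ to $(M^0,\s_0)$. If there is no such coset, then $\Hom_G(\cJ,I')=0$ and we are done. Otherwise $I'\simeq I$ and there are $|W|$ such cosets. Then Lemma 6.2 and Theorem 4.2 give
$$\dim\Hom_G(\cJ,I)=|W|/|W_1|=|R|=\dim\Hom_G(I,I).\qedhere$$
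\end{proof}

Let $\cM$ be the category of $\cO_1$-modules $X$ with an action of $\tR$, such that $c\in\C^\times$ acts by $c^{-1}$ and $t_r(\phi x)=r(\phi)\,t_r(x)$. Let $\cM_f$ be the full subcategory of finite dimensional objects. Since $\cO_1$ is local, $\fm_1$ is nilpotent on such an object. So the simple objects of $\cM_f$ are the irreducible representations of $\tR$, with $\fm_1$ acting by zero.

Let $\cC$ be the category of finite length representations of $G$ whose irreducible subquotients occur in $I$. For $X\in\cM$ define
$$\Psi(X)=(X\otimes_{\cO_1}\cJ)^R.$$
By Lemma 6.2, the functor $\Psi$ is exact and $\Psi(\rho)=\pi_\rho$ for each representation $\rho$ of $\tR$.

\begin{st}{Theorem 6.5}
{\rm(i)} $\Psi$ is an equivalence from $\cM_f$ to $\cC$.

{\rm(ii)} For $X,Y\in\cM_f$, it induces isomorphisms $\Ext^n_\cM(X,Y)\simeq\Ext^n_G(\Psi X,\Psi Y)$, compatible with Yoneda products. In particular
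$$\Ext^n_G(\pi_\rho,\pi_{\rho'})\simeq\Hom_{\tR}(\Lambda^n\fa_\C\otimes\rho,\ \rho').$$
If $\pi$ is irreducible and tempered and does not occur in $I$, then $\Ext^n_G(\Psi X,\pi)=0$ for all $n$.

{\rm(iii)} Let $Q=LU$ be as in Lemma 4.4, and let $X\in\cM^L_f$. Regard $X$ as an $\cO_1$-module through the inclusion $\cO_1\subset\cO_1^L$. Then
$$\Ind_Q^G(\Psi^LX)\simeq\Psi\big(\Ind_{\tR^L}^{\tR}X\big).$$
\end{st}

\begin{proof}
(i) Put $\Theta(\pi)=\Hom_G(\cJ,\pi)$. This is an object of $\cM$, where $\phi\in\cO_1$ and $t_r$ act by composition with $\phi$ and $T_r^{-1}$. Invariants and coinvariants of $R$ agree, so $\Theta$ is right adjoint to $\Psi$. By Proposition 6.4, $\Theta$ is exact on $\cC$ and agrees with $\Hom_G(I,\cdot)$ on irreducible objects. By \S4, the unit $X\to\Theta\Psi X$ and the counit $\Psi\Theta\pi\to\pi$ are therefore isomorphisms on simple objects. The five lemma and induction on the length extend this to $\cM_f$ and $\cC$.

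(ii) If $\rho$ is a representation of $\tR$, then $\cO_1\otimes\rho$ is projective in $\cM$. Since $\cO_1$ is noetherian, $X$ has a resolution $X_\bullet$ by objects of this form. The representation $\Psi(\cO_1\otimes\rho)=(\rho\otimes\cJ)^R$ is a summand of a finite sum of copies of $\cJ$. By Proposition 6.4, the resolution $\Psi X_\bullet$ of $\Psi X$ therefore computes $\Ext_G(\Psi X,\pi)$ for every tempered $\pi$ of finite length. By adjointness,
$$\Hom_G(\Psi X_\bullet,\pi)=\Hom_\cM(X_\bullet,\Theta\pi).$$
If $\pi$ is irreducible and does not occur in $I$, then $\Theta\pi=0$ and all the $\Ext$ groups vanish. If $\pi=\Psi Y$, then $\Theta\pi=Y$ and we obtain the stated isomorphism. It is the map induced by the exact functor $\Psi$, so it preserves products.

For $X=\rho$ use the Koszul resolution $X_n=\cO_1\otimes\Lambda^nE\otimes\rho$. The differentials of $\Hom_\cM(X_\bullet,\rho')$ are zero, because $E$ acts by zero on $\rho'$. Its terms are $\Hom_{\tR}(\Lambda^nE\otimes\rho,\rho')$, and $E\simeq\fa_\C$ by Lemma 6.1.

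(iii) By the choice of the $T^L_w$ and Lemma 6.2,
$$\Ind_Q^G(\cJ^L)=\cI^{W_1^L}=\cO_1^L\otimes_{\cO_1}\cJ,$$
compatibly with the action of $\tR^L$. The functor $\Ind_Q^G$ is exact and $X$ is finitely presented over $\cO_1^L$. So induction commutes with tensoring by $X$, and
$$\Ind_Q^G(\Psi^LX)=(X\otimes_{\cO_1}\cJ)^{R^L}\simeq\big((\Ind_{\tR^L}^{\tR}X)\otimes_{\cO_1}\cJ\big)^R.\qedhere$$
\end{proof}

Since $\cO_1\simeq\hat S(\fa_\C)$ equivariantly, this proves Theorem 1.3. The basis of Theorem 5.2 has the following counterpart in higher degrees.

\begin{st}{Corollary 6.6}
Let $P$ and $\s$ be as in \S5, and let $\pi=\Ind_P^G(\s)$. Then $\dim\Ext^n_G(\pi,\pi)=\binom dn|R_\s|$ for all $n$.
\end{st}

\begin{proof}
By Theorem 4.5, $\pi=\pi_\rho$ with $\rho$ induced from $\tR^M$. The group $R^M$ acts trivially on $\fa$, so $\Lambda^n\fa_\C\otimes\rho$ is a sum of $\binom dn$ copies of $\rho$. Now apply Theorems 6.5 and 5.2.
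\end{proof}

\section{The Langlands Classification and Elliptic Representations}

Let $Q^0=L^0U$ be a parabolic subgroup of $G^0$, and let $\nu\in\fa^*_{L^0}$ be real and strictly dominant for $Q^0$. Let $A_0$ be a maximal split torus of $G^0$. The group $N_G(A_0)$ acts on $X^*(A_0)\otimes\R$ through a finite quotient, and we fix an invariant inner product. This defines a length $\|\nu\|$ which is invariant under conjugation by $G$. We quote one more result on connected groups.

\medskip\noindent{\bf(C7)} \cite[XI.2]{BW}, \cite{Ko}. For an irreducible tempered representation $\tau_0$ of $L^0$, the representation $S^0=\Ind_{Q^0}^{G^0}(\tau_0\otimes\chi_\nu)$ has a unique irreducible quotient $J^0$. This gives a bijection between $G^0$-conjugacy classes of data $(Q^0,L^0,\tau_0,\nu)$ and classes of irreducible representations of $G^0$. Each constituent of the kernel of $S^0\to J^0$ has a parameter $\nu'$ with $\|\nu'\|<\|\nu\|$.

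\medskip
The last statement is usually given as $\nu'<\nu$ in the dominance order, which implies the inequality of lengths.

Put $L=\{x\in N_G(L^0):x\nu=\nu\}$. Since $\nu$ determines $U$, the group $Q=LU$ is parabolic, and $Q\cap G^0=Q^0$. By Lemma 2.1(iv), $\chi_\nu$ extends uniquely to a positive character of $L$. A {\bf Langlands datum} for $G$ is a triple $(Q,\tau,\nu)$, where $Q=LU$ and $\nu$ are as above and $\tau$ is an irreducible tempered representation of $L$.

\begin{st}{Theorem 7.1}
The representation $\Ind_Q^G(\tau\otimes\chi_\nu)$ has a unique irreducible quotient $J(Q,\tau,\nu)$. This gives a bijection between $G$-conjugacy classes of Langlands data and classes of irreducible representations of $G$. Each constituent of the kernel of the quotient map has a parameter $\nu'$ with $\|\nu'\|<\|\nu\|$. In particular $J(Q,\tau,\nu)$ occurs with multiplicity one.
\end{st}

\begin{proof}
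Fix $(Q^0,L^0,\tau_0,\nu)$ as in (C7), and put
$$\Sigma=\Ind_{L^0}^L(\tau_0),\qquad S=\Ind_Q^G(\Sigma\otimes\chi_\nu)\simeq\Ind_{G^0}^G(S^0),\qquad J=\Ind_{G^0}^G(J^0).$$
After restriction to $G^0$, $J$ is the largest semisimple quotient of $S$. By Lemma 2.1(i) the same is true for $G$. Hence we have algebra homomorphisms
$$\End_L(\Sigma)\to\End_G(S)\to\End_G(J).$$
Call the composite $\kappa$. If $e\in\End_L(\Sigma)$ is idempotent, then $\kappa(e)J$ is the largest semisimple quotient of $\Ind_Q^G(e\Sigma\otimes\chi_\nu)$, so it is nonzero when $e\ne0$. As $\End_L(\Sigma)$ is semisimple, $\kappa$ is injective.

By Lemma 2.1(iii), $\dim\End_L(\Sigma)$ is the number of cosets in $L/L^0$ fixing the class of $\tau_0$. Likewise $\dim\End_G(J)$ is the number of cosets in $G/G^0$ fixing the class of $J^0$. By the uniqueness in (C7), a coset of $G^0$ fixes $J^0$ if and only if it contains an element fixing $(Q^0,L^0,\tau_0,\nu)$. This means an element of $L$ fixing $\tau_0$. Since $L/L^0$ embeds in $G/G^0$, the two dimensions are equal, and $\kappa$ is an isomorphism.

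Thus $\kappa$ preserves primitive idempotents and their equivalence classes. It follows that $\Ind_Q^G(\tau\otimes\chi_\nu)$ has a unique irreducible quotient whenever $\tau\subset\Sigma$. It also follows that $\tau\mapsto J(Q,\tau,\nu)$ is a bijection from the irreducible representations of $L$ containing $\tau_0$ to the irreducible representations of $G$ containing $J^0$.

Every irreducible representation of $G$ contains some $J^0$, so it arises from a Langlands datum. Suppose that two data give the same representation. By Lemma 2.1(i) and (C7), we can conjugate one of them so that both lie over the same $(Q^0,L^0,\tau_0,\nu)$. They then have the same $Q$, and by the bijection above the same $\tau$.

Finally, the kernel of $S\to J$ is induced from the kernel of $S^0\to J^0$. So the statement about lengths follows from (C7) and the $G$-invariance of $\|\cdot\|$.
\end{proof}

By (C5), a representation of $G$ of finite length has a resolution by finitely generated projectives, and a sufficiently high syzygy is projective over $G^0$. That syzygy is then projective over $G$, by Lemma 2.1(ii). So the resolution may be taken finite, and
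$$\EP_G(\pi,\pi')=\sum_n(-1)^n\dim\Ext^n_G(\pi,\pi')$$
defines a sesquilinear form on the complexified Grothendieck group $\cG$ of representations of finite length. Theorem 6.5(ii) gives the following extension of Arthur's formula \cite{A93,OS}.

\begin{st}{Corollary 7.2}
Irreducible tempered representations attached to non-conjugate pairs $(M^0,\s_0)$ are orthogonal for $\EP_G$. For a fixed pair,
$$\EP_G(\pi_\rho,\pi_{\rho'})=\frac1{|R|}\sum_{r\in R}\det(1-r\,|\,\fa)\ \tr\rho(t_r^{-1})\ \tr\rho'(t_r).$$
\end{st}

Since $r$ is orthogonal, $\det(1-r\,|\,\fa)\ge0$. We call $r$ {\bf elliptic} if this number is positive. Let $\cG_{\rm ind}$ be the span in $\cG$ of the representations induced from the groups $Q_\lambda$ with $\lambda\neq0$. The next proof adapts arguments from \cite{A93,Re,SS}.

\begin{st}{Theorem 7.3}
Suppose that $G$ centralizes no nontrivial split torus of $G^0$. Then $\EP_G$ is Hermitian and positive semidefinite, and its radical is $\cG_{\rm ind}$. The class of $\pi_\rho$ lies outside $\cG_{\rm ind}$ if and only if $\tr\rho(t_r)\neq0$ for some elliptic $r\in R$.
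\end{st}

\begin{proof}
We first show that $\cG_{\rm ind}$ lies in the radical. Let $L=L_\lambda$ with $\lambda\ne0$, and let $z$ be the value of $\lambda$ at a uniformizer. Then $z$ is central in $L$. By averaging and Lemma 2.1(iv), there is a homomorphism $h:L\to\R$ which vanishes on compact subgroups and has $h(z)\neq0$.

Let $\xi$ and $\xi'$ be representations of $L$ of finite length. If $X$ is finitely generated and projective, then $\dim\Hom_L(X,\xi'\otimes e^{sh})$ is the rank of an idempotent matrix which depends continuously on $s\in\C$. So it is constant, and hence so is $\EP_L(\xi,\xi'\otimes e^{sh})$. For suitable $s$, the element $z$ has no common eigenvalue on the two representations, and all the $\Ext$ groups vanish. Thus $\EP_L=0$. By Frobenius reciprocity,
$$\EP_G(\pi,\Ind_{Q_\lambda}^G\xi')=\EP_L(r_{Q_\lambda}\pi,\xi')=0.$$
Taking contragredients gives the same result with the arguments reversed.

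Next we show that $\cG$ is spanned by $\cG_{\rm ind}$ and the tempered classes. Let $(Q,\tau,\nu)$ be a Langlands datum. If $\nu=0$, then $Q=G$ and $J(Q,\tau,\nu)$ is tempered. If $\nu\ne0$, use the inner product to view $\nu$ as a point of $\fa_{L^0}$. Nearby $L$-fixed points are nonzero and strictly dominant, and have stabilizer $L$. Some multiple of one of them is a cocharacter $\lambda$, and then $Q=Q_\lambda$.

By Theorem 7.1, $J(Q,\tau,\nu)$ is therefore congruent modulo $\cG_{\rm ind}$ to a combination of irreducible classes with smaller $\|\nu\|$. All these representations have supercuspidal support on $G^0$ in a single $G$-orbit, and there are only finitely many such representations. So repeating the step ends with tempered classes. Corollary 7.2 now shows that $\EP_G$ is Hermitian and positive semidefinite.

It remains to show that a tempered class in the radical lies in $\cG_{\rm ind}$. By Corollary 7.2, we may assume that it is $\pi_\theta$, where $\theta$ is a virtual representation of one group $\tR$ whose character vanishes over the elliptic elements. Let $D$ be the set of nonzero $\lambda\in X_*(A)$ with $\langle\alpha,\lambda\rangle\geq0$ for all $\alpha\in\Phi_1^+$. Let $R_\lambda$ be the stabilizer of $\lambda$ in $R$, and $\tR_\lambda$ its inverse image in $\tR$.

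Every non-elliptic $r$ lies in $R_\lambda$ for some $\lambda\in D$. This is clear if $\Phi_1$ is empty, and otherwise all of $R$ fixes a lattice point of the open positive chamber. By Frobenius reciprocity, a virtual character orthogonal to all characters induced from the groups $\tR_\lambda$, $\lambda\in D$, is thus supported over the elliptic elements. It is then orthogonal to $\theta$. Hence $\theta$ is a linear combination of representations $\Ind_{\tR_\lambda}^{\tR}(\rho)$ with $\lambda\in D$.

Fix $\lambda\in D$. Choose $x$ in the chamber of $P^0$, and let $P'$ be the parabolic subgroup of $G^0$ whose chamber contains $\lambda+\epsilon x$ for small $\epsilon>0$. Then $P'\subset Q_\lambda$, and $P'$ defines the same set $\Phi_1^+$ as $P^0$. By Remark 4.3 we may replace $P^0$ by $P'$. Then $R^{L_\lambda}=R_\lambda$ by Lemma 4.4. By Theorem 4.5, the representation of $G$ attached to $\Ind_{\tR_\lambda}^{\tR}(\rho)$ is induced from $Q_\lambda$. So $\pi_\theta\in\cG_{\rm ind}$. The last assertion follows by computing $\EP_G(\pi_\rho,\pi_\rho)$.
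\end{proof}

Theorems 7.1 and 7.3 together prove Theorem 1.4.

\section{Examples}

The first example shows that nothing can be said in general about the group and the cocycle in Theorem 5.2.

\begin{rk}{Example 8.1}
Let $\Gamma$ be a finite group acting faithfully on a lattice $Y$. Let $\hat\Gamma$ be a central extension of $\Gamma$ by a finite group $Z$, and let $\zeta$ be a character of $Z$. Put $G^0=Y\otimes F^\times$ and $G=G^0\rtimes\hat\Gamma$. The cuspidal parabolic subgroup over $G^0$ is $P=M=G^0\times Z$.

For $\s=1\otimes\zeta$ there are no roots, and $R_\s=\Gamma$. The commuting algebra is that of $\Ind_Z^{\hat\Gamma}(\zeta)$, which is the twisted group algebra of $\Gamma$ defined by $\hat\Gamma$ and $\zeta$. By Schur's theory of covering groups, every class in $H^2(\Gamma,\C^\times)$ is obtained in this way.
\end{rk}

The second example concerns a parabolic subgroup which is not cuspidal.

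\begin{rk}{Example 8.2}
Let $G=SL_2(F)^n\rtimes S_n$ with $n\geq2$. Let $B^0=M^0N$ be the product of the standard Borel subgroups. Let $\chi$ be a character of $F^\times$ of order two, and put $\s_0=\chi^{\otimes n}$. The principal series of $SL_2(F)$ attached to $\chi$ is a sum $\pi_+\oplus\pi_-$. Hence $\Phi_1$ is empty and $R=W=\{\pm1\}^n\rtimes S_n$. The extension $\tR$ splits. Indeed, the $i$-th sign lifts to the operator which is $\pm1$ on $\pi_\pm$ in the $i$-th factor, and $S_n$ acts by right translation.

Take $B=N_G(B^0)$. Its Levi component is $L=M^0\rtimes S_n$, and $R^L=S_n$. For a partition $\beta$ of $n$, let $\rho_\beta$ be the corresponding irreducible representation of $S_n$. Then $\pi^L_{\rho_\beta}=\s_0\otimes\rho_\beta$.

The irreducible representations of $R$ are indexed by pairs of partitions $(\mu,\mu')$ with $|\mu|+|\mu'|=n$. The one indexed by $(\mu,\mu')$ restricts to $S_n$ as $\Ind_{S_{|\mu|}\times S_{|\mu'|}}^{S_n}(\rho_\mu\otimes\rho_{\mu'})$. Theorem 4.5 gives
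$$\Ind_B^G(\s_0\otimes\rho_\beta)\simeq\bigoplus_{\mu,\mu'}c^{\beta}_{\mu\mu'}\ \pi_{(\mu,\mu')},$$
where the $c^\beta_{\mu\mu'}$ are the Littlewood--Richardson coefficients.

For trivial $\rho_\beta$ there are $n+1$ constituents, each with multiplicity one. When $n=2$ this is the three dimensional commuting algebra of \cite[Example 6.10]{GH}. No subgroup of $W$ has order $3$ in that case, and the dimension is instead the number of double cosets in $R^L\backslash R/R^L$.
\end{rk}

\begin{rk}{Example 8.3}
Let $G=O(2)=F^\times\rtimes\{\pm1\}$, and let $\s_0$ be trivial. Then $R=\{\pm1\}$ acts on $\fa=\R$ by the sign character, and $I=1\oplus\det$. Theorem 6.5 gives $\Ext^1_G(1,\det)=\C$ and $\Ext^1_G(1,1)=0$, so $\EP_G(1,1)=1$. Thus $G$ has a nonzero elliptic pairing, although it has no discrete series and the pairing for $G^0$ is identically zero.
\end{rk}

\end{document}
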